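\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathsf d}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\LL}{\mathbf L}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Fed}{Fed}
\DeclareMathOperator{\Quant}{Quant}
\DeclareMathOperator{\Eff}{Eff}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
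\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[BV quantizations of a symplectic manifold]{Batalin-Vilkovisky quantizations of a symplectic manifold:\\ classification and one-loop exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grady, Li and Li showed that a Fedosov connection on a symplectic manifold gives a Batalin-Vilkovisky (BV) quantization of one-dimensional Chern-Simons theory. We prove the converse for arbitrary local interactions, as an equivalence of homotopy types. We then determine which solutions of the quantum master equation on the BV bundle are effective actions of topological quantizations: the algebraic index formula is the only constraint. As an application, every symplectic manifold has a quantization whose effective action is one-loop exact and for which the index formula is an identity of differential forms. Results of this last kind were known for cotangent bundles and for K\"ahler manifolds.
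\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic manifold $(M,\omega)$ can be quantized algebraically or by a path integral. On the algebraic side, Fedosov \cite{Fed,Fedbook} constructed star products from flat connections on the Weyl bundle. They are parametrized by the class of a closed form $\omega_\hbar=-\omega+\hbar\omega_1+\cdots$, and the algebraic index theorem \cite{Fedbook,NT} evaluates the trace of the unit as $\int_M\hat A(M)e^{-\omega_\hbar/\hbar}$. On the other side is the sigma model of maps $S^1\to M$, expanded around constant loops and known as one-dimensional Chern-Simons theory. Physics predicts that the one-loop approximation gives its partition function exactly.

Grady, Li and Li \cite{GLL} joined the two sides within Costello's formalism \cite{Cos}. A one-form $\gamma$ with values in the Weyl bundle defines an interaction without derivatives. They proved that this interaction satisfies the quantum master equation (QME) if and only if $\gamma$ satisfies Fedosov's equation \cite[Theorem 3.22]{GLL}. Integrating out the nonconstant modes then gives an effective action $\gamma_\infty$, which solves the QME on a bundle of BV algebras over $M$ \cite[Theorem 2.26]{GLL}. From $\gamma_\infty$ they derived the index theorem. Gui, Li and Xu \cite{GLX} gave a universal version with coefficients in a vector bundle; see \cite{Li} for a recent survey.

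These results do not say whether other quantizations exist, or which solutions on the BV bundle come from a field theory. Moreover, $\gamma_\infty$ has terms at all loop orders, and the higher loops leave the index formula only after passing to cohomology. They are known to be absent for cotangent bundles, by Gwilliam and Grady \cite{GG}, and for K\"ahler manifolds, by Chan, Leung and Li \cite{CLL}. In the K\"ahler case the index formula holds on the level of forms. Both constructions use a polarization.

In this paper we settle the two classification problems, and use the answers to remove the higher loops from the effective action without a polarization. Our interactions may contain any number of derivatives and antifields, already at the classical level. We fix only the free theory and the linear term of the classical interaction, which records $\omega$. A quantization is called \emph{topological} if it is invariant under rotation of the circle and under the odd symmetry that makes rotation homotopically trivial. Our main result (Theorem \ref{thm:main}) is a weak equivalence of simplicial sets
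\[
\boxed{\text{Fedosov connections on }M\ \simeq\ \text{topological BV quantizations}}.
\]
So topological quantizations are classified by $[\omega_\hbar]$. With no symmetry imposed, the same theorem holds with $M\times S^1$ in place of $M$. The additional datum is a Hamiltonian, and it cannot in general be removed (Remark \ref{rmk:ham}).

A solution $\Gamma$ on the BV bundle has an index, which is a form of top degree. We show that its class is a complete homotopy invariant, and that every $\Gamma$ is homotopic to some $\gamma_\infty$ (Theorem \ref{thm:class}, Corollary \ref{cor:converse}). A topological solution has a finer invariant, a closed even form $\ch(\Gamma)$, whose class is again complete. Such a $\Gamma$ is exactly the effective action of a topological quantization if and only if
\[
[\ch(\Gamma)]=\hat A(M)\,e^{-c/\hbar}\qquad\text{for some }c\in-[\omega]+\hbar H^2(M)[[\hbar]]
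\]
(Theorem \ref{thm:image}). The index theorem thus becomes a characterization of the effective actions that come from a local theory.

We use this to improve the quantization of \cite{GLL} by local corrections (Theorem \ref{thm:oneloop}). On every symplectic manifold it is homotopic to one with the same classical action whose effective action $\Gamma$ satisfies
\[
\ch(\Gamma)=\hat A(\nabla)\,e^{-\omega_\hbar/\hbar}
\]
as differential forms. If $\omega_\hbar=-\omega+\hbar\omega_1+\hbar^2\omega_2$, we can also arrange that $\Gamma=\Gamma_0+\hbar\Gamma_1$. No other class $[\omega_\hbar]$ allows this. Our one-loop exactness concerns the effective action, whereas in \cite{CLL} the individual higher-loop graphs vanish. Proposition \ref{prop:example} shows that one cannot ask for much more in general: the pointwise formula can fail for $\gamma_\infty$ itself, and a given classical action need not have any topological quantization that is one-loop exact for all regulators.

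The method is the obstruction theory of \cite[Chapter 5]{Cos} and \cite{CG}, organized by a weight filtration. Without the topological condition, the cohomology of local functionals that we need is known \cite[\S5.2]{GG}, \cite[Lemma 2.6]{EG}. Homotopically trivial translations as a definition of topological theories appear in \cite{ES}. The one-loop exact solutions are built from fiberwise primitive forms, which take the place of the holomorphic forms of the K\"ahler case. Apart from standard facts, we quote only Fedosov's existence theorem and the index theorem (Theorem \ref{thm:index}).

\medskip
\noindent\textbf{Conventions}
\begin{itemize}
\item $M$ is connected, of dimension $2n\ge2$, and need not be compact. We fix a torsion-free symplectic connection $\nabla$. Smooth forms on a manifold $X$ are denoted by $\A_X$, and cohomology is real. We put $S^1=\R/\mathbb Z$, with coordinate $\theta$.
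\item We write $\omega=\frac12\omega_{ij}dx^idx^j$ and $\omega^{ij}\omega_{jk}=\delta^i_k$. The fiber coordinates on $TM$ are $y^i$, and
\[
\Pi^m(a,b)=\omega^{i_1j_1}\cdots\omega^{i_mj_m}(\pa_{y^{i_1}}\cdots\pa_{y^{i_m}}a)(\pa_{y^{j_1}}\cdots\pa_{y^{j_m}}b).
\]
The Poisson bracket is $\{a,b\}=\Pi^1(a,b)$, and $a\star b=\sum_m\frac{(\hbar/2)^m}{m!}\Pi^m(a,b)$. The Koszul sign rule applies to all odd objects, and commutators are graded.
\item The variables $y^i$, $dx^i$, and the odd variables $\eta^i$ below have \emph{weight} $1$. The parameter $\hbar$ has weight $2$ and $d\theta$ has weight $0$. All spaces are completed with respect to weight. We write $V_w$ for the part of $V$ of weight $w$; ``higher terms'' are terms of higher weight.
\item For a finite simplicial set $Z$, let $\Omega(Z)$ be Sullivan's polynomial forms, of weight $0$. Restriction to a simplicial subset $Z'$ is surjective, and its kernel $\Omega(Z,Z')$ computes $H^*(Z,Z')$ \cite[\S10]{FHT}. An object \emph{over $Z$} has coefficients in $\Omega(Z)$ in each weight. The differential $d_Z$ is then included in $\nabla$ and in $d$. A \emph{homotopy} is an object over $I=\Delta[1]$, with coordinate $t$.
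\end{itemize}

\section{Fedosov connections and the BV bundle}

This section is finite dimensional. After recalling Fedosov connections and the constructions of \cite{GLL}, we classify the solutions of the QME on the BV bundle. We then construct one-loop exact solutions with prescribed character.

\subsection{Fedosov connections}

Let $\W=\widehat{\mathrm{Sym}}(T^*M)[[\hbar]]$ be the Weyl bundle. Put $\delta=dx^i\pa_{y^i}$ and $\lambda=\omega_{ij}y^idx^j$. Let $R$ be the two-form, quadratic in $y$, with $\nabla^2=\{R,-\}$. Then $\{\lambda,-\}=-\delta$, $\nabla\lambda=0$ and $\frac12\{\lambda,\lambda\}=-\omega$. Elements independent of $y$ are called central.

\begin{defn}
Let $X$ be $M$ or $M\times S^1$. A \emph{Fedosov connection} on $X$ is an element $A=\lambda+(\text{weight}\ge3)$ of degree $1$ in $\A_X(\W)$, taken modulo central terms, such that
\[
\curv(A)=\nabla A+d_\theta A+\frac1{2\hbar}[A,A]_\star+R
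\]
is central. Fedosov connections over the simplices $\Delta[m]$ form a simplicial set $\Fed(X)$.
\end{defn}

For $X=M$ we denote by $\gamma$ the representative without central term, and by $\gamma_0$ its reduction modulo $\hbar$. The curvature is a closed form $\omega_\hbar=-\omega+\sum_{k\ge1}\hbar^k\omega_k$. Fedosov \cite{Fed,Fedbook} proved that each such form is the curvature of a unique \emph{normalized} connection $\gamma=\lambda+r$, meaning that $y^i\iota_{\pa_{x^i}}r=0$ and that the $\hbar$-free part of $r$ is $O(y^3)$. The following is a form of his classification.

\begin{prop}\label{prop:fed}
The curvature gives a bijection $\pi_0\Fed(M)\cong-[\omega]+\hbar H^2(M)[[\hbar]]$.
\end{prop}

\begin{proof}
The curvature of a homotopy is a closed form on $M\times I$, so the map is defined. It is onto by Fedosov's theorem. Suppose that $\omega'_\hbar-\omega_\hbar=d\alpha$ with $\alpha\in\hbar\A^1_M[[\hbar]]$. We solve $\curv(A)=\omega_\hbar+d(t\alpha)$ over $I$ with endpoints $\gamma,\gamma'$, weight by weight, allowing central terms in $A$. By the Bianchi identity the first error is a cocycle of degree $2$ in $(\Omega(I,\pa I)\otimes\A_M(\W)_w,\,d_I-\delta)$. It is a coboundary because $H^1(\A_M(\W),\delta)=0$, and so it can be removed.
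\end{proof}

\subsection{The BV bundle and the character}

Let $\B$ be the algebra of forms on $M$ with values in formal functions of $y^i$ and of odd variables $\eta^i$ of degree $-1$. Its part $\B^{p,q}$ of form degree $p$ with $q$ factors $\eta$ has degree $p-q$. We use
\[
\dd=\eta^i\pa_{y^i},\qquad \Lambda=-\tfrac12\omega^{ij}\pa_{\eta^i}\pa_{\eta^j},\qquad \Delta=[\dd,\Lambda]=\omega^{ij}\pa_{\eta^i}\pa_{y^j},\qquad \varpi=\tfrac12\omega_{ij}\eta^i\eta^j .
\]
Thus $\dd$ is the fiberwise de Rham differential and $\varpi$ is the fiberwise symplectic form. For a function $a$ of $y$, the commutator $[\Delta,\dd a]$ is the Lie derivative $\mathcal L_a$ along the vector field $\{a,-\}$. It follows that
\[
\QQ=\nabla+\hbar\Delta-\hbar^{-1}\dd R
\]
squares to zero. The substitution $\eta\mapsto-\eta$ turns $\QQ$ into the operator of \cite[\S2.3]{GLL}.

\begin{defn}
A \emph{solution} is an element $\Gamma=\dd\lambda+(\text{weight}\ge3)$ of degree $0$ in $\B[[\hbar]]$ with $\QQ e^{\Gamma/\hbar}=0$. It is \emph{topological} if it lies in the image of $\dd$.
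\end{defn}

This includes every nilpotent solution in the sense of \cite{GLL} whose classical linear term is $\dd\lambda$. For $\Gamma$ of this shape, not necessarily a solution, define the \emph{defect}
\[
E(\Gamma)=\hbar e^{-\Gamma/\hbar}\QQ e^{\Gamma/\hbar}=\nabla\Gamma+\hbar\Delta\Gamma+\tfrac12\{\Gamma,\Gamma\}_\Delta-\dd R .
\]
It has weight at least $3$. The weight-preserving part of its linearization is the differential
\[
\LL=d_Z-\delta+\hbar\Delta .
\]
If $E(\Gamma)$ vanishes in weights below $w$, its part of weight $w$ is $\LL$-closed, since $\QQ^2=0$. Adding $J$ of weight $w$ to $\Gamma$ changes that part by $\LL J$.

For a Fedosov connection $\gamma$ on $M$, the element $\gamma_\infty$ of \cite{GLL} is the sum over connected graphs $G$ without self-loops, with coefficients $\hbar^{b_1(G)}/|\mathrm{Aut}\,G|$, of the following integrals. Each vertex carries $\dd\gamma$ and is integrated over $S^1$. An edge between vertices at $\theta$ and $\theta'$ carries $P(\theta-\theta')\Pi$, where $P(\theta)=\theta-\frac12$ for $0<\theta<1$. It is a topological solution, also over any $Z$; see \cite[Theorem 2.26]{GLL} or Proposition \ref{prop:transfer} below. A tree with an edge has a leaf, and $\int P=0$, so $\gamma_\infty\equiv\dd\gamma_0$ modulo $\hbar$.

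Let $\sigma$ be the substitution $y=\eta=0$, and let $\tau$ be the substitution $y=0$, $\eta^i=dx^i$. Put
\[
\langle Y\rangle=\sigma(e^{\hbar\Lambda}Y),\qquad \chi(Y)=\tau(e^{\hbar\Lambda}Y).
\]

\begin{defn}
The \emph{character} of $\Gamma$ is the even form $\ch(\Gamma)=\langle e^{\Gamma/\hbar}\rangle$. The \emph{index} $\ind(\Gamma)$ is its component of degree $2n$.
\end{defn}

For $\Gamma=\gamma_\infty$ the character is the equivariant BV integral of \cite[\S2.6]{GLL} at $u=1$. For compact $M$ the index then integrates to the trace of the unit.

\begin{lem}\label{lem:identities}
We have $d\langle Y\rangle=\langle(\QQ+\dd)Y\rangle$ and $\langle e^{\dd\lambda/\hbar}Y\rangle=e^{\omega/\hbar}\chi(Y)$.
\end{lem}

\begin{proof}
Conjugation by $e^{\hbar\Lambda}$ takes $\QQ+\dd$ to $\nabla+\dd-\hbar^{-1}\dd R-[\Lambda,\dd R]$. The last three operators take values in the ideal $(y,\eta)$, and $\sigma\nabla=d\sigma$. For the second formula, note that
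\[
e^{-\dd\lambda/\hbar}(\hbar\Lambda)e^{\dd\lambda/\hbar}=\hbar\Lambda+dx^j\pa_{\eta^j}+\omega/\hbar ,
\]
and that the three terms on the right commute.
\end{proof}

In particular $\ch(\Gamma)-e^{\omega/\hbar}$ has positive weight, and
\begin{equation}\label{eq:dch}
\hbar\, d\ch(\Gamma)=\big\langle(E(\Gamma)+\dd\Gamma)e^{\Gamma/\hbar}\big\rangle .
\end{equation}
The term $\dd\Gamma$ contributes nothing in form degree $2n+1$, where it would need $2n+2$ factors $\eta$. So over any $Z$ the index of a solution is closed, and so is the character of a topological solution. Finally, $\hbar\log\ch(\Gamma)$ is a sum over connected graphs with propagator $\Lambda$. Hence it has no negative powers of $\hbar$, and its $\hbar$-free part depends only on $\Gamma$ modulo $\hbar$.

Put $\hat A(\nabla)=\det^{1/2}\big(\frac{\nabla^2/2}{\sinh(\nabla^2/2)}\big)$, with no factors of $2\pi i$, and let $\hat A(M)$ be its class.

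\begin{thm}[{\cite[\S2.6]{GLL}; see also \cite{FFS,GLX}}]\label{thm:index}
If $\gamma$ has curvature $\omega_\hbar$, then $\ch(\gamma_\infty)$ is cohomologous to $\hat A(\nabla)e^{-\omega_\hbar/\hbar}$.
\end{thm}

This is proved in \cite{GLL} for normalized $\gamma$. The general case follows from Proposition \ref{prop:fed} and homotopy invariance.

\subsection{Classification of solutions}

\begin{thm}\label{thm:class}
\begin{enumerate}
\item Two solutions are homotopic if and only if their indices are cohomologous.
\item Two topological solutions are joined by a topological homotopy if and only if their characters are cohomologous. If moreover they agree modulo $\hbar$, the homotopy can be chosen constant modulo $\hbar$.
\end{enumerate}
\end{thm}

The proof uses two computations for the leading differential. Let $\Z^{p,q}\subset\B^{p,q}$ be the kernel of $\dd$. Let $\N^{p,q}\subset\Z^{p,q}$ be the kernel of $\Lambda$, consisting of fiberwise closed primitive forms.

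\begin{lem}\label{lem:tau}
The map $\tau:H^p(\Z^{\bullet,q},\delta)\to\A_M^{p+q}$ is bijective for all $p,q\ge0$. For $q\le n$, the map $\tau:H^p(\N^{\bullet,q},\delta)\to\A_M^{p+q}$ is surjective if $p\ge q-1$ and bijective if $p\ge q$.
\end{lem}

\begin{proof}
Grade $\B^{\bullet,\ge q}$ by the total number of $dx$'s and $\eta$'s, and give it the differential $\dd-\delta=(\eta^i-dx^i)\pa_{y^i}$. The inclusion of $\Z^{\bullet,q}$ is a quasi-isomorphism by the Poincar\'e lemma for $\dd$. The inclusion of the $y$-independent elements of $\B^{0,\ge q}$ is a quasi-isomorphism by the Poincar\'e lemma for $\delta$. The map $\tau$ kills coboundaries and identifies the latter subspace with $\A_M^{\ge q}$. This proves the first claim.

For $q=0$ we have $\N^{\bullet,0}=\Z^{\bullet,0}$. For $1\le q\le n$ there is an exact sequence
\[
0\to\N^{\bullet,q}\to\Z^{\bullet,q}\xrightarrow{\ \varpi^{n-q+1}\ }\Z^{\bullet,2n-q+2}\to0 .
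\]
Indeed, the kernel of $\varpi^{n-q+1}$ on $q$-forms consists of the primitive forms. The last map is onto because a closed form of positive degree is exact, and $\varpi^{n-q+1}$ maps $(q-1)$-forms bijectively to $(2n-q+1)$-forms. By the first claim, the last complex has $H^p=\A_M^{p+2n-q+2}$, which vanishes for $p\ge q-1$. Now use the long exact sequence.
\end{proof}

We treat the two parts of Theorem \ref{thm:class} together, with the following notation. A subscript on a form denotes the component of that degree, and $|J|$ is the degree of $J$.
\[
\begin{array}{llll}
\text{Case (1):}&\V=\B[[\hbar]],&c(\Gamma)=\hbar\ind(\Gamma),&\ell(J)=\big(e^{\omega/\hbar}\chi(J)\big)_{2n+|J|};\\[2pt]
\text{Case (2):}&\V=\dd\B[[\hbar]],&c(\Gamma)=\hbar\log\ch(\Gamma),&\ell(J)=\chi(J).
\end{array}
\]
By Lemma \ref{lem:identities}, adding $J$ of weight $w\ge 3$ to $\Gamma$ changes $c(\Gamma)$ by $\ell(J)$ plus higher terms.

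\begin{lem}\label{lem:ell}
Let $w\ge1$. The map $\ell$ is well defined and injective on $H^0(\V_w,\LL)$. Every form of weight $w$ in $\A_M^{2n-1}((\hbar))$ in case (1), or in $\A_M^{\mathrm{odd}}[[\hbar]]$ in case (2), is the image under $\ell$ of a cocycle of degree $-1$.
\end{lem}

\begin{proof}
We have $\chi(\LL+\dd)=\tau(\dd-\delta)e^{\hbar\Lambda}=0$. So $\ell$ kills coboundaries in case (2). It kills coboundaries of degree $0$ in case (1), since for $|J|=-1$ the form $\langle e^{\dd\lambda/\hbar}\dd J\rangle_{2n}$ would need $2n+2$ factors $\eta$.

In case (1), the $y$-independent elements of $\B^{0,\bullet}[[\hbar]]$ are killed by $\LL$. They represent all of its cohomology, as one sees by filtering by powers of $\hbar$. On them $\ell$ is given by
\[
f\mapsto\frac{f\,\omega^n}{n!\,\hbar^n},\qquad\alpha_i\eta^i\mapsto\frac{\alpha_idx^i\wedge\omega^{n-1}}{(n-1)!\,\hbar^{n-1}},
\]
and both maps are bijective in weight $w$.

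In case (2), let $U$ be a cocycle of degree $0$ with $\chi(U)=0$, and let $\hbar^gU_g$ be its term of lowest order in $\hbar$. Then $\delta U_g=0$ and $\tau U_g=0$. By Lemma \ref{lem:tau} we can remove this term by a coboundary, and after finitely many steps $U$ becomes zero. Next, Lemma \ref{lem:tau} represents any form of degree $2m-1$ by an element of $\N^{m-1,m}$ of weight $2m-1$. This element is independent of $y$, so it is an $\LL$-cocycle. It is primitive, so $\chi=\tau$ on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The conditions are necessary by \eqref{eq:dch}. Conversely, suppose that $c(\Gamma')-c(\Gamma)=d\alpha$. The left side has weight at least $4$, so we may take $\alpha$ of weight at least $3$, and without negative powers of $\hbar$ in case (2). Put $C=c(\Gamma)+d(t\alpha)$. We construct $H$ over $I$, with endpoints $\Gamma,\Gamma'$, such that $E(H)=0$ and $c(H)=C$.

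Assume that both equations hold in weights below $w$. Choose the weight $w$ part of $H$ in $\Omega(I)\otimes\V_w$ with the right endpoints. Let $O$ and $b$ be the weight $w$ parts of $E(H)$ and of $c(H)-C$. Both vanish at the endpoints, and $O$ is a cocycle. Since $dC=0$, the weight $w$ part of \eqref{eq:dch} gives
\[
d_Ib=\ell(O).
\]
The class of $O$ in $H^1(\Omega(I,\pa I)\otimes\V_w)=H^0(\V_w)$ is $\int_IO$, and $\ell(\int_IO)=\int_Id_Ib=0$. By Lemma \ref{lem:ell}, $O=\LL J$ with $J\in\Omega(I,\pa I)\otimes\V_w$. After replacing $H$ by $H-J$ we have $O=0$, hence $d_Ib=0$, hence $b=dt\,b_1(t)$. By Lemma \ref{lem:ell} again, $b_1(t)=\ell(Y(t))$ for a polynomial family of cocycles $Y(t)$. Replacing $H$ by $H-dt\,Y$ removes $b$ and keeps $O=0$. This completes the induction.

If $\Gamma\equiv\Gamma'$ modulo $\hbar$ in case (2), take $\alpha$ divisible by $\hbar$ and keep $H$ constant modulo $\hbar$. Then $O$ and $b$ are divisible by $\hbar$. Lemma \ref{lem:ell} in weight $w-2$ lets us choose $J$ and $Y$ divisible by $\hbar$.
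\end{proof}

We obtain the converse of \cite[Theorem 2.26]{GLL}.

\begin{cor}\label{cor:converse}
Every solution is homotopic to $\gamma_\infty$ for some Fedosov connection $\gamma$ on $M$.
\end{cor}

\begin{proof}
If $M$ is not compact, then $H^{2n}(M)=0$ and any $\gamma$ will do. If $M$ is compact with volume $v=\int_M\omega^n/n!$, then $\hbar^n\int_M\ind(\Gamma)\in v+\hbar\R[[\hbar]]$. Take $\omega_\hbar=-z\omega$ with $z\in1+\hbar\R[[\hbar]]$. By Theorem \ref{thm:index}, $\hbar^n\int_M\ind(\gamma_\infty)=vz^n+\hbar^2f(z,\hbar)$ for a polynomial $f$. Solving for $z$ order by order, we can match the index of $\Gamma$.
\end{proof}

\subsection{One-loop exact solutions}

\begin{thm}\label{thm:normal}
Let $\gamma$ be a Fedosov connection on $M$. Let $\beta=1+\beta_2+\beta_4+\dots+\beta_{2n}$, with $\beta_{2m}\in\A_M^{2m}[[\hbar]]$ closed. There is a topological solution $\Gamma\equiv\dd\gamma_0$ modulo $\hbar$ with
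\[
\ch(\Gamma)=e^{\omega/\hbar}\beta .
\]
If each $\beta_{2m}$ is a polynomial in $\hbar$ of degree at most $m$, we can take $\Gamma=\dd\gamma_0+\hbar\Gamma_1$ with $\Gamma_1$ independent of $\hbar$.
\end{thm}

Put $D=\nabla+\mathcal L_{\gamma_0}$. It equals $-\delta$ plus operators that raise the weight, and it commutes with $\dd$, $\Lambda$ and $\varpi$. Fedosov's equation modulo $\hbar$ gives
\begin{equation}\label{eq:conj}
e^{-\dd\gamma_0/\hbar}\,\QQ\,e^{\dd\gamma_0/\hbar}=D+\hbar\Delta ,
\end{equation}
so $D^2=0$. Since $\dd\gamma_0=\dd\lambda$ at $y=0$, Lemma \ref{lem:identities} gives $\langle e^{\dd\gamma_0/\hbar}Y\rangle=e^{\omega/\hbar}\chi(Y)$, and then $d\chi=\chi(D+\hbar\Delta+\dd)$. At $\hbar=0$ this reads $d\tau=\tau(D+\dd)$.

\begin{lem}\label{lem:primitive}
Let $p\ge q\ge0$ and $q\le n$. For every closed $b\in\A_M^{p+q}$ there is $\Xi\in\N^{p,q}$ with $D\Xi=0$ and $\tau\Xi=b$.
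\end{lem}

\begin{proof}
By Lemma \ref{lem:tau}, choose a $\delta$-closed $\Xi\in\N^{p,q}$ of weight $p+q$ with $\tau\Xi=b$. Suppose that $D\Xi$ begins with a term $O\in\N^{p+1,q}$ of weight $w>p+q$. Then $\delta O=0$ because $D^2=0$, and $\tau O=0$ because $\tau D\Xi=db=0$. By Lemma \ref{lem:tau}, $O=\delta\Xi'$ with $\Xi'\in\N^{p,q}$ of weight $w$. As $w>p+q$, we have $\tau\Xi'=0$. Replace $\Xi$ by $\Xi+\Xi'$ and continue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Suppose that $U\in\bigoplus_{p\ge1}\Z^{p,p}[[\hbar]]$ satisfies $DU=\Delta U=0$. By \eqref{eq:conj},
\[
\Gamma=\dd\gamma_0+\hbar\log(1+U)
\]
is a topological solution, with character $e^{\omega/\hbar}(1+\chi(U))$. So we need $\chi(U)=\beta-1$. The operator $\Delta=[\dd,\Lambda]$ kills $\N$, and $\chi=\tau$ there. The first claim follows by applying Lemma \ref{lem:primitive}, with $p=q=m$, to each coefficient of $\beta_{2m}$.

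For the second claim we need $U$ independent of $\hbar$. Let $b$ be a closed $2m$-form, where $1\le m\le n$, and let $0\le j\le m$. Choose $\Xi\in\N^{m+j,m-j}$ with $D\Xi=0$ and $\tau\Xi=b$. Since $\Xi$ is primitive,
\[
\Lambda(\varpi^l\Xi)=-l(n-m+j-l+1)\,\varpi^{l-1}\Xi .
\]
Hence $\varpi^j\Xi\in\Z^{m+j,m+j}$ is killed by $D$ and $\Delta$, and
\[
\chi(\varpi^j\Xi)=\sum_{i=0}^jc_i\,\hbar^i\omega^{j-i}\wedge b
\]
with constants $c_i$. Here $c_j\ne0$, because $n-m+j-l+1\ge1$ for $l\le j$. For $i<j$ the coefficient of $\hbar^i$ is a closed form of degree $2(m+j-i)>2i$. By induction on $j$, the form $\hbar^jb$ equals $\chi(U)$ for some $U$ as above that is independent of $\hbar$. Sums of such forms give $\beta-1$.
\end{proof}

\section{Quantizations of one-dimensional Chern-Simons theory}

We now turn to the field theory. We define quantizations with arbitrary local interactions and compare them with Fedosov connections. Then we show that the homotopies of the previous section lift to the field theory.

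\subsection{Regulators and the quantum master equation}

The fields are $y^i(\theta)$ and $\eta^i(\theta)$, the components of the superfield $y+d\theta\,\eta$. A \emph{functional} is a formal series in $\hbar$ and the fields, with coefficients in $\A_M$. A term with $k$ fields has a distributional kernel on $(S^1)^k$. We impose the following regularity. Locally on $M$ there is an $N$ such that the kernel, rotated by an angle, depends smoothly on the point of $M$ and on the angle as an element of $C^N((S^1)^k)^*$. All the operations below preserve this condition.

A kernel of this kind is supported on the small diagonal exactly when it is the integral of a Lagrangian density with smooth coefficients. Such functionals are called \emph{local}. Terms without fields are called \emph{constants}.

For smooth functions $K$ and $p$ on $S^1$, with $K$ even and $p$ odd, put
\begin{gather*}
Q=\int\dot y^i\frac{\delta}{\delta\eta^i},\qquad
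\Delta_K=\iint K(\theta-\theta')\,\omega^{ij}\frac{\delta}{\delta\eta^i(\theta)}\frac{\delta}{\delta y^j(\theta')},\\
\dd=\int\eta^i\frac{\delta}{\delta y^i},\qquad
\pa_p=\frac12\iint p(\theta-\theta')\,\omega^{ij}\frac{\delta}{\delta y^i(\theta)}\frac{\delta}{\delta y^j(\theta')} .
\end{gather*}
Integration by parts gives $[\pa_p,Q]=\Delta_{\dot p}$. The operator $\dd$ commutes with $\Delta_K$ and $\pa_p$, and $[Q,\dd]$ generates rotation of the circle. For $A=a+d\theta\,b\in\A_{M\times S^1}(\W)$, set
\[
\rho(A)=\int_{S^1}A(y+d\theta\,\eta)=\dd\oint a+\oint b,\qquad\text{where }\oint a=\int_{S^1}a(\theta,y(\theta))\,d\theta .
\]
Then
\begin{equation}\label{eq:rho}
\nabla\rho=-\rho\nabla,\qquad Q\rho=-\rho\,d_\theta,\qquad\Delta_K\rho=\pa_p\rho=0 .
\end{equation}

A \emph{regulator} is a smooth even function $K$ with $\int K=1$. Its \emph{propagator} is the odd function $P_K(\theta)=-\frac12+\int_0^\theta K$, for $0<\theta<1$. If $K$ is supported in $[-r,r]$, so is $P_K$. The heat kernels used in \cite{GLL} are regulators. Infinite scale corresponds to $K=1$, and $P_1=P$.

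The commutator $S_K=[\pa_{P_K},\rho(R)]$ is a well-defined linear vector field on the fields, which involves the convolution $P_K*\eta$. Following \cite[\S3.3]{GLL}, put
\[
\QQ_K=\nabla+Q+\hbar\Delta_K-\hbar^{-1}\rho(R)-S_K .
\]
Then, as in \cite[Lemma 3.18]{GLL},
\begin{equation}\label{eq:QK}
\QQ_K^2=0,\qquad\QQ_{K'}\,e^{\hbar\pa_{P_{K'}-P_K}}=e^{\hbar\pa_{P_{K'}-P_K}}\,\QQ_K .
\end{equation}
The second identity follows from $[\pa_p,Q]=\Delta_{\dot p}$. For the first, one has $\nabla^2=[\Delta_K,\rho(R)]+[Q,S_K]$. The remaining commutators vanish by \eqref{eq:rho}, the Bianchi identity, and the parities of $K$ and $P_K$.

\begin{defn}\label{def:quant}
A \emph{local family} assigns to each regulator $K$ a functional $F[K]=\rho(\lambda)+(\text{weight}\ge3)$ of degree $0$, taken modulo constants, with the following properties.
\begin{itemize}
\item (Flow.) $e^{F[K']/\hbar}=e^{\hbar\pa_{P_{K'}-P_K}}e^{F[K]/\hbar}$.
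\item (Locality.) For each weight there is a $C$ such that, whenever $K$ is supported in $[-r,r]$, the kernels of that weight are supported within distance $Cr$ of the small diagonal.
\end{itemize}
It is a \emph{quantization} if the defect $E_K(F)=\hbar e^{-F[K]/\hbar}\QQ_Ke^{F[K]/\hbar}$ is a constant for every $K$. It is \emph{topological} if each $F[K]$ is rotation invariant and killed by $\dd$. Quantizations over simplices form simplicial sets $\Quant\supset\Quant^{\mathrm{top}}$.
\end{defn}

This is the parametrix form of locality used in \cite{CG}. It would suffice to ask that the supports shrink to the diagonal, since flowing from regulators of smaller support then gives the linear bound. The weight condition says that $F$ is at least cubic modulo $\hbar$ and $\A_M^{>0}$, and that its classical linear term is $\rho(\lambda)$.

The flow is a sum over connected graphs. A graph with vertices of weights $w_v$ has weight $2+\sum_v(w_v-2)$. The vertex $\rho(\lambda)$ contains no $y$ and meets no edge. Hence the sum is finite in each weight, and it is \emph{triangular}: the term of $F[K']-F[K]$ of weight $w$ with $k$ fields involves only terms of $F[K]$ of lower weight, or of weight $w$ with more than $k$ fields.

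\subsection{Fedosov connections vs.\ BV quantizations}

Let $A=\lambda+(\text{weight}\ge3)$ have degree $1$ in $\A_{M\times S^1}(\W)$. Let $K_\epsilon\ge0$ be regulators supported in $[-\epsilon,\epsilon]$. Put
\[
T_K=\lim_{\epsilon\to0}e^{\hbar\pa_{P_K-P_{K_\epsilon}}},\qquad e^{\Phi(A)[K]/\hbar}=T_K\,e^{\rho(A)/\hbar}.
\]
The vertices contain no derivatives, so the limit exists by dominated convergence. It is the sum over connected graphs without self-loops, with edges $P_K$. Thus $\Phi(A)$ is a local family. It is topological if $A$ is pulled back from $M$.

For connections on $M$, the next statement is the computation behind \cite[Theorem 3.22]{GLL}. We give a proof for the generality and the signs used here.

\begin{prop}\label{prop:transfer}
Over any $Z$,
\[
E_K(\Phi(A))\,e^{\Phi(A)[K]/\hbar}=-T_K\big(\rho(\curv A)\,e^{\rho(A)/\hbar}\big).
\]
In particular $\Phi$ takes Fedosov connections to quantizations.
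\end{prop}

\begin{proof}
By \eqref{eq:QK} and \eqref{eq:rho}, the left side is the limit of $e^{\hbar\pa_{P_K-P_{K_\epsilon}}}$ applied to
\[
\Big(-\rho(\nabla A+d_\theta A+R)-S_{K_\epsilon}\rho(A)+\tfrac12\{\rho(A),\rho(A)\}_{K_\epsilon}\Big)e^{\rho(A)/\hbar},
\]
where $\{-,-\}_K$ is the bracket of $\Delta_K$. The term with $S_{K_\epsilon}$ tends to zero, because $P_{K_\epsilon}$ is bounded and tends to zero almost everywhere. For $A=a+d\theta\,b$, the bracket is the two-point vertex
\[
-\dd\iint K_\epsilon(\theta-\theta')\,\Pi^1\big(a(\theta),a(\theta')\big)+2\iint K_\epsilon(\theta-\theta')\,\Pi^1\big(a(\theta),b(\theta')\big).
\]
Put $s=\theta-\theta'$ and $v=\int_0^sK_\epsilon$. On the support of $K_\epsilon$ we have $(P_K-P_{K_\epsilon})(s)=-v+O(\epsilon)$ and $K_\epsilon(s)\,ds=dv$. In the limit, the edges joining the two points therefore replace $\Pi$ by
\[
\int_{-1/2}^{1/2}\Pi\,e^{-\hbar v\Pi}\,dv=\hbar^{-1}\big(e^{\hbar\Pi/2}-e^{-\hbar\Pi/2}\big),
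\]
which is $\hbar^{-1}$ times the Moyal commutator. The edges to other vertices converge boundedly almost everywhere. So the bracket becomes the vertex $-\hbar^{-1}\rho([A,A]_\star)$.
\end{proof}

\begin{thm}\label{thm:main}
The maps
\[
\Phi:\Fed(M\times S^1)\to\Quant,\qquad\Phi:\Fed(M)\to\Quant^{\mathrm{top}}
\]
are weak equivalences of Kan complexes. In particular, every topological quantization is homotopic to some $\Phi(\gamma)$, and
\[
\pi_0\Quant^{\mathrm{top}}\cong-[\omega]+\hbar H^2(M)[[\hbar]] .
\]
\end{thm}

\begin{rmk}\label{rmk:ham}
The circle is needed in the first map. Let $\tilde f$ be the flat section for $\gamma$ with symbol $f\in C^\infty(M)$. Then $A=\gamma+\hbar\,d\theta\,(\tilde f-f)$ is a Fedosov connection on $M\times S^1$. The mean over $S^1$ of the coefficient of $\hbar\,d\theta\,y^i$ is a homotopy invariant, by the $dt\,d\theta$ component of Fedosov's equation in weight $3$. For $A$ it equals $\pa_if$. So if $f$ is not constant, $\Phi(A)$ is not homotopic to any $\Phi(\gamma')$ with $\gamma'$ on $M$.
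\end{rmk}

\subsection{The deformation complex and the proof of Theorem \ref{thm:main}}

We treat the two maps together. In the topological case, all functionals below are rotation invariant and killed by $\dd$, and $X=M$. Otherwise $X=M\times S^1$.

Let $\C_w$ be the space of families $J[K]$ of functionals of weight $w$ and any degree, modulo constants, that satisfy locality and the free flow equation $J[K']=e^{\hbar\pa_{P_{K'}-P_K}}J[K]$. Its differential is
\[
\LL=Q-\delta+\hbar\Delta_K,\qquad\text{where }\delta=dx^i\int\frac{\delta}{\delta y^i}=-\{\rho(\lambda),-\}_K .
\]
Over $Z$ we add $d_Z$. Filter $\C_w$ by the number of fields. The term of $J[K]$ with the most fields is independent of $K$, so it is a local functional. We call it the \emph{top term}.

\begin{lem}\label{lem:extend}
\begin{enumerate}
\item Every local functional of weight $w$, homogeneous in the fields and in $\hbar$, is the top term of an element of $\C_w$ whose other terms have higher order in $\hbar$.
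\item Let $F$ be a local family over $Z$ defined in weights below $w$. Every extension of $F|_{Z'}$ to weight $w$ is the restriction of an extension of $F$. Two such extensions differ by an element of $\Omega(Z,Z')\otimes\C_w$.
\end{enumerate}
\end{lem}

\begin{proof}
First take $Z'=\emptyset$ in (2). We construct the terms of weight $w$ by decreasing induction on the number $k$ of fields. Fix $K_0$ as in Appendix \ref{app}. Set the new term equal to zero at $K_0$, and let $u[K]$ be the value given to it by the flow. By triangularity, the flow equation now holds up to and including this term.

The difference $u[K]-u[K']$ is a finite sum of connected graphs with edges $P_K-P_{K'}$, whose vertices are earlier terms at $K'$. So hypothesis (i) of Lemma \ref{lem:app} holds. Each $u[K_j]$ is a finite sum of graphs with fixed vertices and with smooth edges $P_{K_j}-P_{K_0}$ of $C^N$ norm $O(2^{jN})$. So hypothesis (ii) holds. Let $u_0$ be given by that lemma and symmetrized. Then $u[K]-u_0$ is the required term.

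In the topological case $u[K]$ and $u_0$ are rotation invariant, and $\dd u[K]=0$. The operator $h=\frac1k\int y^i\frac{\delta}{\delta\eta^i}$ satisfies $[\dd,h]=1$ and preserves supports. We use $\dd h(u[K]-u_0)=u[K]-\dd hu_0$ instead.

The same induction for the free flow proves (1). By triangularity, two extensions in (2) differ by an element of $\Omega(Z)\otimes\C_w$. The relative statement follows because $\Omega(Z)\to\Omega(Z')$ is onto.
\end{proof}

Let $\g$ be the quotient of $\A_X(\W)$ by its central elements, with differential $d_\theta-\delta$. By \eqref{eq:rho}, $\rho$ maps $\g_w$ to $\C_w$ and anticommutes with the differentials.

\begin{prop}\label{prop:qis}
The map $\rho:\g_w\to\C_w$ induces an isomorphism on cohomology, lowering degrees by one.
\end{prop}

\begin{proof}
The filtrations by the number of fields are finite, and $\delta$ and $\hbar\Delta_K$ lower this number. By Lemma \ref{lem:extend}(1), it suffices to compare, for each $k\ge1$, polynomials of degree $k$ in $y$ under $d_\theta$ with local functionals of $k$ fields under $Q$.

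Let $\mathcal J$ be the space of Lagrangian densities of degree $k$. These are polynomials in $y_l=\pa_\theta^ly$ and $\eta_l=\pa_\theta^l\eta$, with coefficients depending on $\theta$. The total derivative $\pa_{\mathrm{tot}}$ is injective on $\mathcal J$, and its cokernel is the space of local functionals. So integration identifies the cohomology of
\[
(\mathcal J\oplus d\theta\,\mathcal J,\ d\theta\,\pa_{\mathrm{tot}}+Q)
\]
with that of local functionals. The substitution $A\mapsto A(y_0+d\theta\,\eta_0)$ is a chain map into this complex. It is a quasi-isomorphism: filter by $d\theta$, and note that $Q:\eta_l\mapsto y_{l+1}$ is a Koszul differential whose cohomology consists of the polynomials in $y_0$. The composite is $\rho$. This proves the non-topological case.

Now use coefficients independent of $\theta$. The same argument shows that the rotation invariant local functionals, modulo those of the form $\dd\oint a+\oint b$ with $a,b$ independent of $\theta$, form an acyclic complex $\mathcal K$. Let $\mathcal T$ be the complex of topological local functionals modulo those of the form $\dd\oint a$. On invariant functionals $\dd$ anticommutes with $Q$, and it is exact because $[\dd,h]=1$. So there is an exact sequence
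\[
0\to\mathcal T\to\mathcal K\xrightarrow{\ \dd\ }\mathcal T\to0
\]
whose last map has degree $-1$. It gives $H^i(\mathcal T)\cong H^{i+2}(\mathcal T)$ for all $i$. For fixed $k$ the complex $\mathcal T$ is bounded, so it is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be a local family over $Z$, defined up to weight $w$. Its defect is
\[
E_K(F)=(\nabla+Q-S_K+\hbar\Delta_K)F[K]+\tfrac12\{F[K],F[K]\}_K-\rho(R).
\]
It satisfies locality, since each operation enlarges supports by $O(r)$. It is topological if $F$ is. Suppose that it vanishes modulo constants in weights below $w$. By \eqref{eq:QK}, its part $O$ of weight $w$ satisfies the free flow equation and is a cocycle in $\Omega(Z)\otimes\C_w$. Adding $J\in\Omega(Z)\otimes\C_w$ to $F$ changes $O$ by $\LL J$.

It follows from this and Lemma \ref{lem:extend} that a quantization over $Z'$ extends over $Z$ whenever $\Omega(Z,Z')$ is acyclic. Taking horns shows that the targets of $\Phi$ are Kan complexes. The same induction with $\g_w$ applies to the sources.

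We use the standard lifting criterion for a weak equivalence of Kan complexes. Let $F$ be a quantization over $\Delta[m]$, where $m\ge0$. Let $A$ be a Fedosov connection over $\pa\Delta[m]$ with $\Phi(A)=F|_{\pa\Delta[m]}$. We must extend $A$ to a Fedosov connection $\tilde A$ over $\Delta[m]$, and find a homotopy $H$ from $F$ to $\Phi(\tilde A)$ that is constant over $\pa\Delta[m]$. Put
\[
Z=\Delta[m]\times I,\qquad Z_0=(\Delta[m]\times0)\cup(\pa\Delta[m]\times I).
\]

Assume that $\tilde A$ and $H$ have been found in weights below $w$. Extend $\tilde A$ to weight $w$ with the given boundary values. By Lemma \ref{lem:extend}, extend $H$ to weight $w$ with the required values on $Z_0$ and on $\Delta[m]\times1$. Let $\kappa$ be the weight $w$ part of $\curv\tilde A$ modulo central terms, and let $O$ be the weight $w$ part of the defect of $H$. Proposition \ref{prop:transfer} gives $O|_{\Delta[m]\times1}=-\rho(\kappa)$. Thus $(-\kappa,O)$ is a cocycle in
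\[
\mathcal P=\big\{(a,J)\in\big(\Omega(\Delta[m],\pa\Delta[m])\otimes\g_w\big)\times\big(\Omega(Z,Z_0)\otimes\C_w\big):\ J|_{\Delta[m]\times1}=\rho(a)\big\},
\]
where the first factor is shifted and carries minus its differential.

The projection of $\mathcal P$ to the second factor is the pullback of the quasi-isomorphism $\rho$ along the surjective restriction to $\Delta[m]\times1$. It is therefore a quasi-isomorphism. Since $\Omega(Z,Z_0)$ is acyclic, so is $\mathcal P$. Hence $(-\kappa,O)$ is the coboundary of some $(a,J)$. Subtract $a$ from $\tilde A$ and $J$ from $H$. This removes both errors, and it preserves the boundary conditions because $\Phi(\tilde A)$ changes by $-\rho(a)$ in weight $w$. The induction is complete. The last assertion follows from Proposition \ref{prop:fed}.
\end{proof}

\subsection{Effective actions}

Let $\mathrm{res}$ denote restriction to fields independent of $\theta$. It kills the images of $Q$ and $S_1$, so $\mathrm{res}\circ\QQ_1=\QQ\circ\mathrm{res}$. The \emph{effective action} of a quantization $F$ is
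\[
\Eff(F)=\mathrm{res}\,F[1]\in\B[[\hbar]],
\]
normalized to have no constant term. It satisfies the QME modulo constants, and $\Eff(\Phi(\gamma))=\gamma_\infty$. If $F$ is topological, then $\Eff(F)$ and its defect lie in the image of $\dd$. The defect is then zero, and $\Eff(F)$ is a topological solution.

\begin{thm}\label{thm:image}
\begin{enumerate}
\item Every solution is, modulo constants, the effective action of a quantization homotopic to $\Phi(\gamma)$ for some Fedosov connection $\gamma$ on $M$.
\item A topological solution $\Gamma$ is the effective action of a topological quantization if and only if $[\ch(\Gamma)]=\hat A(M)e^{-c/\hbar}$ for some $c\in-[\omega]+\hbar H^2(M)[[\hbar]]$. This quantization is unique up to homotopy, and its class is $c$.
\end{enumerate}
\end{thm}

For example, $\dd\gamma_0$ is always a topological solution, with character $e^{\omega/\hbar}$. It comes from a topological quantization exactly when the real Pontryagin classes of $M$ vanish. The proof of the theorem rests on a lifting property.

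\begin{lem}\label{lem:lift}
Let $F$ be a quantization, and let $\Gamma$ be a solution over $I$ with $\Gamma|_0=\Eff(F)$ modulo constants. There is a quantization $H$ over $I$ with $H|_0=F$ and $\Eff(H)=\Gamma$ modulo constants. If $F$ and $\Gamma$ are topological, $H$ can be chosen topological. If in addition $\Gamma$ is constant modulo $\hbar$, so can $H$.
\end{lem}

\begin{proof}
Consider the chain map $J\mapsto\mathrm{res}\,J[1]$ from $\C_w$ to $\B[[\hbar]]_w$ modulo constants, or to $(\dd\B[[\hbar]])_w$ in the topological case. It is onto. Indeed, $f(y,\eta)$ is the restriction of the local functional $\int f(y(\theta),\eta(\theta))\,d\theta$, which is topological if $\dd f=0$. Now use Lemma \ref{lem:extend}(1) and induction on the number of fields. Let $\C_w'$ be the kernel of this map.

Suppose that $H$ has been found in weights below $w$. Extend it to weight $w$ with $H|_0=F$. By surjectivity, we can adjust it by an element of $\Omega(I,0)\otimes\C_w$ so that $\Eff(H)=\Gamma$ in weight $w$. Its defect in weight $w$ is then a cocycle in the acyclic complex $\Omega(I,0)\otimes\C'_w$, and can be removed.

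For the last claim, note that the $\hbar$-free terms flow among themselves. In the construction of Lemma \ref{lem:extend} we may therefore keep them equal to those of $F$. The argument above then runs in the subcomplexes of elements divisible by $\hbar$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
For (1), apply Lemma \ref{lem:lift} to $\Phi(\gamma)$ and the homotopy of Corollary \ref{cor:converse}.

For (2), let $F$ be a topological quantization. By Theorem \ref{thm:main} it is homotopic to some $\Phi(\gamma)$, so $\Eff(F)$ is topologically homotopic to $\gamma_\infty$. Theorem \ref{thm:index} gives the stated character, with $c=[\omega_\hbar]$. The degree two part of the character determines $c$, and this proves uniqueness. Conversely, given $c$, choose $\gamma$ with $[\omega_\hbar]=c$. Theorem \ref{thm:class}(2) gives a topological homotopy from $\gamma_\infty$ to $\Gamma$, which lifts by Lemma \ref{lem:lift}.
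\end{proof}

\subsection{One-loop exactness and the pointwise index formula}

We call an effective action \emph{one-loop exact} if it has the form $\Gamma_0+\hbar\Gamma_1$ with $\Gamma_0,\Gamma_1$ independent of $\hbar$.

\begin{thm}\label{thm:oneloop}
Let $\gamma$ be a Fedosov connection on $M$ with curvature $\omega_\hbar=-\omega+\sum_k\hbar^k\omega_k$.
\begin{enumerate}
\item There is a topological quantization $F$, homotopic to $\Phi(\gamma)$ and equal to it modulo $\hbar$, such that
\[
\ch(\Eff F)=\hat A(\nabla)\,e^{-\omega_\hbar/\hbar}
\]
as differential forms.
\item If $\omega_k=0$ for $k\ge3$, then $F$ can be chosen so that $\Eff(F)$ is also one-loop exact.
\item The class of $\Phi(\gamma)$ in $\pi_0\Quant^{\mathrm{top}}$ contains a quantization with one-loop exact effective action if and only if $[\omega_k]=0$ for all $k\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:normal} to $\beta=\hat A(\nabla)\exp(-\sum_{k\ge1}\hbar^{k-1}\omega_k)$. The resulting solution $\Gamma$ agrees with $\gamma_\infty$ modulo $\hbar$, and their characters are cohomologous by Theorem \ref{thm:index}. Theorem \ref{thm:class}(2) joins them by a topological homotopy that is constant modulo $\hbar$. Lemma \ref{lem:lift} lifts it, which proves (1). If $\omega_k=0$ for $k\ge3$, then $\beta_{2m}$ has degree at most $m$ in $\hbar$, and (2) follows.

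In (3), sufficiency follows from (2) and Proposition \ref{prop:fed}. For necessity, write a topological solution as $\Gamma=\Gamma^{(1)}+\Gamma^{(2)}+\cdots$ according to form degree. Then
\[
\ch(\Gamma)_2=\sigma\Lambda\Big(\Gamma^{(2)}+\frac1{2\hbar}(\Gamma^{(1)})^2\Big).
\]
If $\Gamma$ is one-loop exact, this contains no power of $\hbar$ above the first. But it is cohomologous to $-\omega_\hbar/\hbar$.
\end{proof}

The next example shows two limits of this theorem. The quantization $\Phi(\gamma)$ really has to be corrected, and one-loop exactness cannot be demanded for all regulators.

\begin{prop}\label{prop:example}
Let $M=\R^4$ with $\omega=dx^1dx^2+dx^3dx^4$. Let
\[
\nabla=d+s\{\delta a,-\},\qquad a=e^{x^1}(y^3)^3+e^{x^2}(y^4)^3,
\]
and let $\gamma$ be the normalized Fedosov connection with curvature $-\omega$. For all small $s\ne0$:
\begin{enumerate}
\item $\ch(\gamma_\infty)\ne\hat A(\nabla)e^{\omega/\hbar}$;
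\item if $F$ is a topological quantization equal to $\Phi(\gamma)$ modulo $\hbar$, then $F[K]$ has a nonzero term of order $\hbar^3$ for some regulator $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The connection is symplectic, and it is torsion-free because $\delta^2a=0$. Write $\gamma=\lambda+r$. Each Taylor coefficient of $r$ is a polynomial in $s$. To first order in $s$, the element $r$ is independent of $\hbar$, and its parts $r_m$ of degree $m$ in $y$ satisfy
\[
\delta r_3=s\,d\delta a,\qquad\delta r_{m+1}=dr_m,\qquad r_m=\tfrac1{m+1}\,y^i\iota_{\pa_{x^i}}\delta r_m .
\]
This gives
\[
\delta r_5=\frac{3s}{20}\Big(e^{x^1}(y^1y^3)^2\,dx^1dx^3+e^{x^2}(y^2y^4)^2\,dx^2dx^4\Big)+O(s^2).
\]
Since $\Pi^4((y^1y^3)^2,(y^2y^4)^2)=96$, we obtain
\begin{equation}\label{eq:example}
\tau\,\Pi^4(\dd\gamma_0,\dd\gamma_0)=192\Big(\frac{3s}{20}\Big)^2e^{x^1+x^2}\,dx^1dx^3dx^2dx^4+O(s^3).
\end{equation}

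For (1), use $\ch(\gamma_\infty)=e^{\omega/\hbar}\chi(e^{(\gamma_\infty-\dd\lambda)/\hbar})$. Modulo $s^3$, the four-form part of $\log\ch(\gamma_\infty)$ comes from graphs with two vertices $\dd r$ and no $\Lambda$-edge. It equals
\[
\sum_{m\ge1}\frac{\hbar^{m-2}}{2\,m!}\Big(\int P^m\Big)\,\tau\,\Pi^m(\dd r,\dd r).
\]
As $\int P^4=1/80$, the coefficient of $\hbar^2$ is \eqref{eq:example} divided by $3840$. On the other hand, $\log\hat A(\nabla)+\omega/\hbar$ has no term in $\hbar^2$.

For (2), take regulators $K\ne K'$, and put $p=P_{K'}-P_K$ and $K_z=K+z(K'-K)$ for $z\in\R$. Compute $F[K_z]$ by flowing from $K$; a graph with $e$ edges carries the factor $z^e$. Consider the term of order $\hbar^3$ and form degree $2$. Since $F$ is topological, every vertex has positive form degree. So there are at most two vertices and at most four edges. Four edges occur only when both vertices equal $\rho(\gamma_0)$, and then self-loops vanish by \eqref{eq:rho}. On constant fields the coefficient of $z^4$ is therefore $\frac1{48}(\int p^4)\,\Pi^4(\dd\gamma_0,\dd\gamma_0)$. It is nonzero by \eqref{eq:example}.
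\end{proof}

\begin{rmk}
Part (2) concerns a fixed classical action. We do not know whether every symplectic manifold admits some classical action for which all graphs with two or more loops vanish, as in \cite{CLL}.
\end{rmk}

\appendix

\section{Extension of kernels to the diagonal}\label{app}

This appendix contains the renormalization step used in Lemma \ref{lem:extend}. It is the Taylor subtraction familiar from Epstein-Glaser renormalization \cite{EpG}. Fix a regulator $K_0$ supported in $[-\frac14,\frac14]$. Let $K_j$ be the regulator equal to $2^jK_0(2^j\theta)$ on $[-2^{-j-2},2^{-j-2}]$ and to zero elsewhere.

\begin{lem}\label{lem:app}
Let $u[K]$ be kernels on $(S^1)^k$, indexed by regulators, with the following properties.
\begin{itemize}
\item[(i)] There is a $C$ such that $u[K]-u[K']$ is supported within distance $Cr$ of the small diagonal whenever $K$ and $K'$ are supported in $[-r,r]$.
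\item[(ii)] Locally on $M$ there are $N,N'$ such that every derivative of $u[K_j]$, along $M$ and along rotations, has norm $O(2^{jN'})$ in $C^N((S^1)^k)^*$.
\end{itemize}
Then there is a kernel $u_0$ such that $u[K]-u_0$ is supported within distance $2Cr$ of the small diagonal whenever $K$ is supported in $[-r,r]$, $r\le\frac14$. If the $u[K]$ are rotation invariant, so is $u_0$.
\end{lem}

\begin{proof}
Using a partition of unity, we may work locally on $M$. Near the diagonal use the coordinates $\theta_1$ and $\xi=(\theta_2-\theta_1,\dots,\theta_k-\theta_1)$. Fix $m>N+N'$. For a test function $f$, let $Tf$ be its Taylor polynomial in $\xi$ of degree less than $m$, multiplied by a fixed cutoff function of $\xi$ equal to $1$ near $0$. The operator $T$ commutes with rotations.

Put $v_j=u[K_{j+1}]-u[K_j]$. By (i), in computing $v_j(f-Tf)$ we may cut $f-Tf$ off at distance $O(2^{-j})$ from the diagonal. The resulting function has $C^N$ norm $O(2^{-j(m-N)})\|f\|_{C^{m+N}}$. By (ii),
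\[
|v_j(f-Tf)|=O\big(2^{-j(m-N-N')}\big)\,\|f\|_{C^{m+N}},
\]
and the same holds for every derivative of $v_j$. Hence
\[
u_0=u[K_0]+\sum_{j\ge0}v_j\circ(1-T)
\]
converges to a kernel with the required regularity and invariance. We have
\[
u[K_j]-u_0=\sum_{i<j}v_i\circ T-\sum_{i\ge j}v_i\circ(1-T).
\]
If $f$ vanishes near the set of points within distance $C2^{-j-2}$ of the diagonal, then $Tf=0$ and $v_i(f)=0$ for $i\ge j$. So $u[K_j]-u_0$ is supported in that set. For a general $K$, choose $j$ with $2^{-j-3}<r\le2^{-j-2}$ and apply (i) to $K$ and $K_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLL} K. Chan, N. C. Leung and Q. Li, \emph{Kapranov's $L_\infty$ structures, Fedosov's star products, and one-loop exact BV quantizations on K\"ahler manifolds}, arXiv:2008.07057.

\bibitem{Cos} K. Costello, \emph{Renormalization and effective field theory}, Math. Surveys Monogr. 170, Amer. Math. Soc., 2011.

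\bibitem{CG} K. Costello and O. Gwilliam, \emph{Factorization algebras in quantum field theory, Vol. 2}, Cambridge Univ. Press, 2021.

\bibitem{EG} C. Elliott and O. Gwilliam, \emph{Framed $\mathbb E_n$-algebras from quantum field theory}, arXiv:2204.03702.

\bibitem{ES} C. Elliott and P. Safronov, \emph{Topological twists of supersymmetric algebras of observables}, Comm. Math. Phys. 371 (2019), 727--786.

\bibitem{EpG} H. Epstein and V. Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A 19 (1973), 211--295.

\bibitem{Fed} B. Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. 40 (1994), 213--238.

\bibitem{Fedbook} B. Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, 1996.

\bibitem{FFS} B. Feigin, G. Felder and B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. 127 (2005), 487--517.

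\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{GLL} R. E. Grady, Q. Li and S. Li, \emph{Batalin-Vilkovisky quantization and the algebraic index}, Adv. Math. 317 (2017), 575--639; arXiv:1507.01812.

\bibitem{GLX} Z. Gui, S. Li and K. Xu, \emph{Geometry of localized effective theories, exact semi-classical approximation and the algebraic index}, Comm. Math. Phys. 382 (2021), 441--483.

\bibitem{GG} O. Gwilliam and R. Grady, \emph{One-dimensional Chern-Simons theory and the $\hat A$ genus}, Algebr. Geom. Topol. 14 (2014), 2299--2377.

\bibitem{Li} S. Li, \emph{Quantization and algebraic index}, arXiv:2511.12875.

\bibitem{NT} R. Nest and B. Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys. 172 (1995), 223--262.

\end{thebibliography}
\end{document}
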